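\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\unity}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}{\mathrm d}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\U}{\mathrm U}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{\bf Skyrme and Faddeev models and their solitons from renormalizable 4d Yang--Mills--Higgs theories}
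\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study $\U(N_c)$ gauge theories on $\R^{3,1}$ with minimal coupling, a quartic potential, and Higgs fields in the first $k$ symmetric powers of the fundamental representation. For $k=1$ these are the models which Lechtenfeld and Popov reduced to the Faddeev and Skyrme models by an adiabatic ansatz. We show that their abelian model has no static solitons, so the reduction fails at the soliton scale. We then prove two results for large $k$ and heavy Higgs bosons. Firstly, the static energy $\Gamma$-converges to the Faddeev energy with target $\Gr(N_c,N_f)$ or to the Skyrme energy with target $\U(N_c)$, depending on the potential. Secondly, the solitons survive at finite couplings. For every $N_c\ge2$ the gauge theory has a smooth, nonlinearly stable solution close in shape and mass to a Skyrmion of baryon number one. The same holds for Hopfions of charge one and of infinitely many other charges. No symmetry is imposed on the fields, and the theories can be taken arbitrarily weakly coupled.
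\end{abstract}

\section{Introduction and summary}

The solitons of the Skyrme model \cite{Sk} and of the Faddeev model \cite{Fa} owe their size to a term with four derivatives. Neither model is renormalizable, and one would like to recover both, together with their solitons, from a theory which is. Since the four-derivative term is the Yang--Mills action of a composite connection, gauge theories are the natural candidates. Lechtenfeld and Popov \cite{LP} inserted an adiabatic ansatz into two $\U(N_c)$ Yang--Mills--Higgs (YMH) actions with gauge coupling $e$ and symmetry-breaking scale $M$. They obtained the Faddeev action with target $\Gr(N_c,N_f)$ and a one-parameter family of Skyrme actions with target $\U(N_c)$.

\medskip

This derivation does not control the solitons. The fields which it discards have masses of order $eM$, while the solitons which it predicts have size of order $1/eM$. Increasing $e$ does not help, because $e$ scales out of the classical equations. The same truncation was proposed for two-flavour scalar electrodynamics in \cite{BFN}, where there is numerical evidence that the discarded supercurrent makes the Hopfions collapse \cite{JS}. Topology gives no protection, since the energy has infimum zero in every Hopf class \cite{Sp}.

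\medskip

It is known what is missing: the vector boson must be heavy on the scale of the soliton. In the hidden local symmetry Lagrangian \cite{BKUYY} its mass is a free parameter, and the Skyrme term appears formally when this parameter tends to infinity \cite{Iga}. In the abelian case, Hopfions were found numerically after adding a current--current interaction \cite{Wa,JP,RGB}. These are the closest precursors of our work, and all of them rest on non-renormalizable Lagrangians. Renormalizable theories can generate a Skyrme operator in a derivative expansion, but the solitons are then computed in the truncated theory \cite{CKS}. Different mechanisms have been explored for large twisted vortex rings, by approximate and numerical methods \cite{GSY,SS}, and for linked strings with a Chern--Simons coupling \cite{EHN}. We know of no earlier proof that the Skyrme or Faddeev energy is a limit of renormalizable gauge theories, or that the Skyrmion persists as a stable solution of such a theory.

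\medskip

Here we prove both statements. The idea is that a Higgs field in the $j$-th symmetric power contributes of order $j$ to the sigma-model metric, but of order $j^2$ to the squared vector boson mass. Large representations therefore separate the two scales with minimal coupling alone. We tie the multiplets together by a chain of quadratic constraints, in the manner of clockwork models \cite{CI,KR}. To summarize, we show the following.
\begin{itemize}
\item Among the Grassmannians only $\Cbb P^1$ has $\pi_3\neq0$, and the corresponding YMH model of \cite{LP} has no static solitons (Proposition~\ref{nogo}).
\item For all $N_c<N_f$ the enlarged theories converge to the Faddeev or Skyrme model, on the whole class of finite-energy maps (Theorem~\ref{limit}). The free parameter of \cite{LP} is fixed in the limit.
\item At finite couplings they have smooth stable Skyrmions and Hopfions, surrounded by an energy barrier which is uniform in the limit (Theorem~\ref{solitons}).
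\item In the abelian case one multiplet suffices: it is enough to take more flavours and add one quartic term to the action of \cite{LP} (Section~\ref{qed}).
\end{itemize}
All results are classical, and ``renormalizable'' refers to power counting. The convergence concerns static energies, whereas the stability statement concerns the full time evolution. Our thresholds on the couplings come from compactness arguments and are not explicit.

\section{Yang--Mills--Higgs model}

\noindent{\bf Notation.}
The metric on $\R^{3,1}$ is $\mathrm{diag}(-1,1,1,1)$. Spatial indices $a,b$ are summed, also inside squared norms, and $|X|^2=\tr XX^\dagger$ for matrices. The gauge potential $A$ takes values in $u(N_c)$, with $F=\diff A+A\wedge A$. For a complex $N_c\times N_f$ matrix $\Phi$, $N_f>N_c$, we use either of the two potentials of \cite{LP},
\begin{equation}\label{V0}
V_0=|\unity-\Phi\Phi^\dagger|^2
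\qquad\text{or}\qquad
V_0=\bigl|\tfrac12\unity-\phi_-\phi_-^\dagger\bigr|^2+\bigl|\tfrac12\unity-\phi_+\phi_+^\dagger\bigr|^2 .
\end{equation}
In the second case $N_f=2N_c$ and $\Phi=(\phi_-,\phi_+)$ with square blocks. In both cases $V_0=0$ implies $\Phi\Phi^\dagger=\unity$. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\head{Higgs multiplets}
Let $S^j$ denote the $j$-th symmetric power, and fix $k\ge1$. The Higgs field is $\Psi=(\Psi_1,\dots,\Psi_k)$ with
\begin{equation}
\Psi_j\in\mathrm{Hom}(S^j\Cbb^{N_f},S^j\Cbb^{N_c}),\qquad
\langle\Psi_j,\Psi_j'\rangle=\frac{N_c}{\dim S^j\Cbb^{N_c}}\,\mathrm{Re}\tr\Psi_j\Psi_j'^\dagger .
\end{equation}
We write $\|\cdot\|$ for the associated norm and put $\Phi:=\Psi_1$. The gauge group acts on $\Psi_j$ from the left by the representation $\tau_j$ on $S^j\Cbb^{N_c}$, so $D\Psi_j=\diff\Psi_j+\tau_j(A)\Psi_j$.

Let $\Phi\vee\Psi_j$ be the map $\Phi\otimes\Psi_j$, restricted to $S^{j+1}\Cbb^{N_f}$ and followed by symmetrization. It is bilinear and equivariant. The restriction $\Phi^{(j)}$ of $\Phi^{\otimes j}$ to symmetric tensors obeys $\Phi\vee\Phi^{(j)}=\Phi^{(j+1)}$.

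\head{Lagrangian}
The action is
\begin{equation}\label{action}
S=-\int_{\R^{3,1}}\!\diff^4x\,\Bigl\{\frac1{2e^2}\tr F_{\mu\nu}^\dagger F^{\mu\nu}
+M^2\sum_{j=1}^k\frac1{jk}\langle D_\mu\Psi_j,D^\mu\Psi_j\rangle+\lambda e^2M^4\,V(\Psi)\Bigr\},
\end{equation}
with $\lambda>0$ and
\begin{equation}\label{V}
V(\Psi)=V_0(\Phi)+\sum_{j=1}^{k-1}\|\Psi_{j+1}-\Phi\vee\Psi_j\|^2 .
\end{equation}
The potential is a gauge-invariant polynomial of degree four, and the set $\{V\le1\}$ is bounded. The factors $M^2/jk$ can be absorbed into the fields, so (\ref{action}) is an ordinary renormalizable YMH action. For $k=1$ and $\lambda=\frac14$ it gives the two models of \cite{LP}.

From now on lengths are measured in units of $1/eM$ and energies in units of $M/e$. Then $e$ and $M$ disappear from the field equations. In particular, for given $k$ and $\lambda$ we may send $e\to0$ at fixed $eM$. This makes all canonically normalized couplings small and leaves the classical solutions unchanged.

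A \emph{configuration} is a pair $Y=(A,\Psi)$ of class $H^1_\loc$ on $\R^3$. Its energy is
\begin{equation}\label{energy}
E_{k,\lambda}(Y)=\int_{\R^3}\diff^3x\,\Bigl\{\tfrac12|F_{ab}|^2+\sum_{j=1}^k\frac1{jk}\|D_a\Psi_j\|^2+\lambda V(\Psi)\Bigr\}.
\end{equation}
A \emph{static solution} is a critical point of (\ref{energy}). With $A_0=0$ it solves all field equations of (\ref{action}). To $Y$ we associate the gauge-invariant matrix $P(Y)=\Phi^\dagger\Phi$.

\head{The case $k=1$}
The following is the multi-flavour form of a maximum-principle argument familiar from vortex theory \cite{JT}.

\begin{proposition}\label{nogo}
Let $k=1$, $N_c=1$, $\lambda=\frac14$, and take the first potential in (\ref{V0}). Every smooth static solution of finite energy has zero energy.
\end{proposition}

\begin{proof}
Put $iB=\curl A$ and $w=\frac12(1-|\Phi|^2)$. The energy density is $|B|^2+|D\Phi|^2+w^2$, and the field equations are $D_aD_a\Phi=-w\Phi$ and $\curl B=-\mathrm{Im}(D\Phi\,\Phi^\dagger)$. They imply
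\[
(\Delta-|\Phi|^2)\,w=-|D\Phi|^2,\qquad(\Delta-|\Phi|^2)\,B_c=\Omega_c:=\epsilon_{cab}\,\mathrm{Im}\bigl(D_b\Phi\,(D_a\Phi)^\dagger\bigr),
\]
with $|\Omega|\le|D\Phi|^2$. For a constant unit vector $n$, the function $u=n\cdot B-w$ thus obeys $\Delta u\ge|\Phi|^2u$. Its positive part is subharmonic and square integrable, so it vanishes by the mean value inequality. Hence $|B|\le w$.

The stress tensor $T_{ab}$ is conserved and integrable. Testing $\pa_aT_{ab}=0$ with $x_b$ times an expanding cutoff gives Derrick's identity $\int|B|^2=\int|D\Phi|^2+3\int w^2$. Together with $|B|\le w$ this forces all three integrals to vanish.
\end{proof}

\section{Moduli space of vacua}

\noindent{\bf Vacua.}
The potential (\ref{V}) vanishes exactly when $V_0(\Phi)=0$ and $\Psi_j=\Phi^{(j)}$ for all $j$. The new multiplets therefore add no moduli. Gauge orbits of vacua are labelled by the projector $P=\Phi^\dagger\Phi$, which runs over
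\begin{equation}\label{moduli}
\Mcal=\Gr(N_c,N_f)\qquad\text{or}\qquad
\Mcal=\Bigl\{\tfrac12\begin{pmatrix}\unity&U\\U^\dagger&\unity\end{pmatrix}:\ U\in\U(N_c)\Bigr\}
\end{equation}
for the first and the second potential, respectively.

\head{Variation of $\Phi^{(j)}$}
Let $\Phi\Phi^\dagger=\unity$, and let $\delta$ be a variation of $\Phi$ with $C:=\delta\,\Phi^\dagger$ anti-Hermitian. Denote by $\delta_j$ the induced variation of $\Phi^{(j)}$. On $S^j\Cbb^{N_c}$ we have
\[
\delta_j\delta_j^\dagger=\sum_l(\delta\delta^\dagger)_l+\sum_{l\ne m}C_l\,C^\dagger_m ,
\]
where the subscripts $l,m$ indicate the tensor factor. The normalized trace on $S^j\Cbb^{N_c}$ is $\U(N_c)$-invariant. By Schur's lemma its restriction to one or two factors is the normalized trace on $\Cbb^{N_c}$ or $S^2\Cbb^{N_c}$. It therefore assigns $\tr X/N_c$ to $X_l$, and $(\tr X\tr X'+\tr XX')/(N_c(N_c+1))$ to $X_lX'_m$. This gives
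\begin{equation}\label{key}
\|\delta_j\|^2=j\,|\delta|^2+\frac{j(j-1)}{N_c+1}\bigl(|C|^2+|\tr C|^2\bigr).
\end{equation}

\head{Fields in the vacuum manifold}
Suppose that $V(\Psi)=0$ almost everywhere, and define
\begin{equation}\label{C}
C=D\Phi\,\Phi^\dagger=A-\Phi\,\diff\Phi^\dagger,\qquad H=D\Phi\,(\unity-P).
\end{equation}
Then $D\Phi=C\Phi+H$ and $\diff P=H^\dagger\Phi+\Phi^\dagger H$, so $|D_a\Phi|^2=|C_a|^2+\frac12|\pa_aP|^2$. The derivative $D_a\Phi^{(j)}$ is the variation induced by $\delta=D_a\Phi$. Summing (\ref{key}) with the weights $1/jk$, we find that (\ref{energy}) equals
\begin{equation}\label{hard}
E_k(A,\Phi)=\int_{\R^3}\diff^3x\,\Bigl\{\tfrac12|F_{ab}|^2+\tfrac12|\pa_aP|^2+(1+\gamma_k)|C_a|^2+\gamma_k|\tr C_a|^2\Bigr\},
\quad\gamma_k=\frac{k-1}{2(N_c+1)} .
\end{equation}
The sigma-model term is independent of $k$, while the squared vector boson masses are at least $1+\gamma_k$.

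\head{Effective energy}
If also $C=0$, then $A=\Phi\,\diff\Phi^\dagger$ and $F=H\wedge H^\dagger$. Hence $\Phi^\dagger F\Phi=P\,\diff P\wedge\diff P$, and (\ref{hard}) becomes
\begin{equation}\label{E}
E(P)=\int_{\R^3}\diff^3x\,\Bigl\{\tfrac12|\pa_aP|^2+\tfrac12\bigl|P[\pa_aP,\pa_bP]\bigr|^2\Bigr\}.
\end{equation}
For the Grassmannian this is the Faddeev energy of \cite{LP}. For the second target we take $\Phi=(\unity,U)/\sqrt2$ and $R=U\diff U^{-1}$. Then $A=\frac12R$ and $F=-\frac14R\wedge R$, and we obtain the Skyrme energy
\begin{equation}\label{Esk}
E=\int_{\R^3}\diff^3x\,\Bigl\{\tfrac14|R_a|^2+\tfrac1{32}\bigl|[R_a,R_b]\bigr|^2\Bigr\}.
\end{equation}
The connections $A=\varkappa R$ of \cite{LP} have $C=(\varkappa-\frac12)R$, so only $\varkappa=\frac12$ has bounded energy as $k\to\infty$.

We denote by $\Xcal$ the set of all $P\in H^1_\loc(\R^3,\Mcal)$ with $E(P)<\infty$. Such maps need not be continuous.

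\section{Faddeev and Skyrme models in the limit of large $k$}

\noindent{\bf Statement.}
For matrix-valued functions on $\R^3$ we use the metric
\begin{equation}
\dist(P,P')=\int_{\R^3}\min\bigl(1,|P-P'|\bigr)\exp(-|x|)\,\diff^3x ,
\end{equation}
and $P_\nu\to P$ means convergence in this metric. For maps into $\Mcal$ it is convergence in $L^2_\loc$.

\begin{theorem}\label{limit}
Fix $N_c<N_f$ and one of the potentials (\ref{V0}). There are numbers $\Lambda(k)$ with the following properties.
\begin{itemize}
\item[(a)] For every $P\in\Xcal$ and all $k,\lambda$ there is a configuration $Y$ with $P(Y)=P$ and $E_{k,\lambda}(Y)=E(P)$.
\item[(b)] Let $k_\nu\to\infty$ and $\lambda_\nu\ge\Lambda(k_\nu)$, and let $Y_\nu$ be configurations with $E_{k_\nu,\lambda_\nu}(Y_\nu)$ bounded. Then, along a subsequence, $P(Y_\nu)\to P\in\Xcal$ and $E(P)\le\liminf E_{k_\nu,\lambda_\nu}(Y_\nu)$.
\end{itemize}
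\end{theorem}

In other words, the YMH energies $\Gamma$-converge to (\ref{E}). The proof needs two lemmas.

\head{Compactness}
We use Uhlenbeck's weak compactness theorem \cite{Uh1} in the form of \cite[Theorem A$'$]{We}. It states that a sequence of $H^1_\loc$ connections on $\R^3$ with curvatures bounded in $L^2$ has a subsequence which converges weakly in $H^1_\loc$ after $H^2_\loc$ gauge transformations.

\begin{lemma}\label{compact}
Fix $k$. Let $Y_\nu$ be configurations with $E_{k,1}(Y_\nu)$ bounded. After gauge transformations, a subsequence converges to a configuration $Y$, weakly in $H^1_\loc$ and almost everywhere. The fields $F$ and $D\Psi$ converge weakly in $L^2_\loc$.
\end{lemma}

\begin{proof}
Uhlenbeck's theorem takes care of $A_\nu$. On any sufficiently large ball, $V(\Psi_\nu)\le1$ on at least half of the volume, and there $\|\Psi_\nu\|$ is bounded. Kato's inequality $|\diff\|\Psi\||\le\|D\Psi\|$ and the Poincar\'e--Sobolev inequality then bound $\Psi_\nu$ in $L^6_\loc$. Hence $\diff\Psi_\nu=D\Psi_\nu-\tau(A_\nu)\Psi_\nu$ is bounded in $L^2_\loc$. Along a subsequence $A_\nu$ and $\Psi_\nu$ converge strongly in $L^4_\loc$, so the quadratic terms in $F$ and $D\Psi$ converge.
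\end{proof}

\head{Frames}
For $P\in\Xcal$ the composite connection is a priori only square integrable, and we must find a gauge in which it is of class $H^1_\loc$. In \cite{Ko} a condition of this kind is built into the class of admissible maps. We obtain it by averaging radial gauges, an idea used for smooth connections in \cite{TT}. The case $d=4$ below is needed in Section~\ref{charge}.

\begin{lemma}\label{frame}
Let $d\in\{3,4\}$, and let $\nabla=\diff+\Gamma$ be a unitary connection on $\R^d\times\Cbb^n$ with $\Gamma\in L^2_\loc$ and distributional curvature $G\in L^1_\loc$. Let $P\in H^1_\loc$ be an orthogonal projector of constant rank with $\nabla P=\diff P+[\Gamma,P]=0$. Assume that $|GP|\le f(x^1,x^2,x^3)$ with $f\in L^2(\R^3)$. Then there is a matrix function $u\in H^1_\loc$ with
\[
u^\dagger u=\unity,\qquad uu^\dagger=P,\qquad u^\dagger\nabla u\in H^1_\loc ,
\]
and the connection $u^\dagger\nabla u$ has curvature $u^\dagger Gu$.
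\end{lemma}

\begin{proof}
First note that for any $u\in H^1_\loc$ with $u^\dagger u=\unity$ and $uu^\dagger=P$, the form $A=u^\dagger\nabla u$ obeys $\nabla u=uA$. The product rule gives $\diff A=(\nabla u)^\dagger\wedge\nabla u+u^\dagger Gu=-A\wedge A+u^\dagger Gu$, which is the last claim.

Rescaling a ball of radius $r$ to the unit ball $B$ multiplies $\|f\|_{L^2(\R^3)}$ by $r^{1/2}$. So we may work on $B$ with $\eta:=\|f\|_{L^2(\R^3)}$ small. For $g\ge0$ on $B$ put
\[
Lg(x,p)=|x-p|\int_0^1g\bigl(p+t(x-p)\bigr)\,\diff t,\qquad Ig(x)=\int_B\frac{g(y)\,\diff y}{|x-y|^{d-1}} .
\]
The substitution $y=p+t(x-p)$ gives $\int_BLg(x,p)\,\diff p\lesssim Ig(x)$. In particular, $L$ is bounded from $L^1(B)$ to $L^1(B\times B)$.

\emph{Step 1: radial gauges.} Let $\Gamma_\eps$ be mollifications of $\Gamma$. Their curvatures $G_\eps$ tend to $G$ in $L^1(B)$, because $\diff\Gamma\in L^1$ and $\Gamma\in L^2$. Let $T_\eps(x,p)$ be the parallel transport of $\nabla^\eps=\diff+\Gamma_\eps$ along the segment from $p$ to $x$. Since $|T_\eps-T_{\eps'}|\lesssim L|\Gamma_\eps-\Gamma_{\eps'}|$, it converges in $L^1(B\times B)$ to a unitary matrix $T$. For almost all $(x,p)$ and almost all $y$ on the segment,
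\begin{equation}\label{theta}
|T_\eps(y,p)P(p)-P(y)T_\eps(y,p)|\lesssim\theta_\eps(x,p):=\min\bigl(1,L|\nabla^\eps P|(x,p)\bigr).
\end{equation}
Here $\theta_\eps\to0$ in measure, as $\nabla^\eps P=[\Gamma_\eps-\Gamma,P]$. The variation formula for parallel transport reads
\[
\nabla^\eps_vT_\eps(x,p)=\int_0^1t\;T_\eps(x,y_t)\,G_\eps(y_t)(x-p,v)\,T_\eps(y_t,p)\,\diff t,\qquad y_t=p+t(x-p),
\]
where the derivative acts on $x$. With (\ref{theta}) it yields
\[
|\nabla^\eps T_\eps\,P(p)|\lesssim L|G_\eps P|+\theta_\eps L|G_\eps| ,
\]
and the right-hand side tends to $L|GP|$ in $L^1(B\times B)$. Hence, for almost every $p$, the function $S_p(x)=T(x,p)P(p)$ lies in $W^{1,1}(B)$ and satisfies
\begin{equation}
PS_p=S_p,\qquad S_p^\dagger S_p=P(p),\qquad|\nabla S_p|\lesssim Lf(\cdot,p).
\end{equation}

\emph{Step 2: averaging.} Choose such a point $p_0$ with $\|Lf(\cdot,p_0)\|_{L^1}\lesssim\eta$. Applying $S_{p_0}$ to an orthonormal basis of the range of $P(p_0)$ gives $\sigma$ with $\sigma^\dagger\sigma=\unity$, $P\sigma=\sigma$ and $\|\nabla\sigma\|_{L^1}\lesssim\eta$. Define
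\[
s(x)=\frac1{|B|}\int_BS_p(x)\,\sigma(p)\,\diff p .
\]
Then $s$ is bounded, $Ps=s$ and $|\nabla s|\lesssim If$. The Hardy--Littlewood--Sobolev inequality on $\R^3$ gives $\|\nabla s\|_{L^6(B)}\lesssim\eta$. For $d=4$ one first integrates the kernel of $I$ over $y^4$.

Moreover $|T(x,p)\sigma(p)-\sigma(x)|\lesssim L|\nabla\sigma|(x,p)$, so $\|s-\sigma\|_{L^1}\lesssim\eta$. Thus $s^\dagger s-\unity$ has $L^1$ norm $\lesssim\eta$, and its differential $(\nabla s)^\dagger s+s^\dagger\nabla s$ has $L^6$ norm $\lesssim\eta$. As $6>d$, Morrey's inequality gives $\|s^\dagger s-\unity\|_{L^\infty}\lesssim\eta$. Therefore $u=s(s^\dagger s)^{-1/2}$ is an $H^1$ orthonormal frame for $P$, and $A=u^\dagger\nabla u$ has $\|A\|_{L^6}\lesssim\eta$.

\emph{Step 3: Coulomb gauge.} The map $(A,\xi)\mapsto\diff^*(g^{-1}Ag+g^{-1}\diff g)$, $g=\exp\xi$, is smooth from $L^6\times W^{1,6}_0$ to $W^{-1,6}$. Its $\xi$-derivative at the origin is the Dirichlet Laplacian. By the implicit function theorem we may replace $u$ by $ug$ and assume $\diff^*A=0$. Since $\diff A=u^\dagger Gu-A\wedge A\in L^2$, we get $A\in H^1_\loc(B)$.

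\emph{Step 4: patching.} Cover $\R^d$ by a locally finite family of such balls. The transition functions $g=u^\dagger u'$ obey $\diff g=gA'-Ag$. They therefore belong locally to the algebra $W^{1,6}\cap H^2$, whose elements are continuous. The bundle which they define over $\R^d$ has a continuous orthonormal frame. Approximate its local coefficients uniformly by smooth ones, glue with a partition of unity, and orthonormalize. The resulting global frame has local coefficients in $W^{1,6}\cap H^2$, so its connection form is in $H^1_\loc$.
\end{proof}

\head{Proof of Theorem \ref{limit}}
(a) Take $\Gamma=[P,\diff P]$. Then $\nabla P=0$ and $G=\diff P\wedge\diff P$, and $GP\in L^2$ by (\ref{E}). Let $u$ be the frame of Lemma~\ref{frame}, and put $\Phi=u^\dagger$. As $P\Gamma P=0$, we have $A:=\Phi\,\diff\Phi^\dagger=u^\dagger\nabla u\in H^1_\loc$. From $\Phi\Phi^\dagger=\unity$ and $\Phi^\dagger\Phi=P\in\Mcal$ we get $V_0(\Phi)=0$. With $\Psi_j=\Phi^{(j)}$ we obtain a configuration with $V=0$ and $C=0$, whose energy is $E(P)$. We call it a \emph{lift} of $P$.

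(b) We claim that for each $k$ there is $\Lambda(k)\ge1$ with the following property. If $\lambda\ge\Lambda(k)$ and $E_{k,\lambda}(Y)\le k$, then there is a pair $(A',\Phi')\in H^1_\loc$ with $V_0(\Phi')=0$ and
\begin{equation}\label{approx}
\dist\bigl(P(Y),\Phi'^\dagger\Phi'\bigr)\le\tfrac1k,\qquad E_k(A',\Phi')\le E_{k,\lambda}(Y)+\tfrac1k .
\end{equation}
Otherwise there are counterexamples $Y_\nu$ with $\lambda_\nu\to\infty$. Lemma~\ref{compact} gives a limit, which has $V=0$ by Fatou's lemma. By (\ref{hard}) and weak lower semicontinuity, this limit satisfies (\ref{approx}) for $Y_\nu$ with $\nu$ large, a contradiction.

Now apply the claim to the sequence in the theorem. The pairs $(A'_\nu,\Phi'_\nu)$ have $E_{k_\nu}$ bounded. Lemma~\ref{compact} with $k=1$ gives a limit $(A,\Phi)$ with $V_0(\Phi)=0$, and $P(Y_\nu)\to P:=\Phi^\dagger\Phi$. The currents $C_\nu$ of these pairs converge weakly to the current $C$ of the limit, and $\|C_\nu\|_{L^2}^2\lesssim1/\gamma_{k_\nu}\to0$. So $C=0$, and
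\[
E(P)=\int\bigl(\tfrac12|F_{ab}|^2+|D_a\Phi|^2\bigr)\le\liminf E_{k_\nu}(A'_\nu,\Phi'_\nu)\le\liminf E_{k_\nu,\lambda_\nu}(Y_\nu).\tag*{$\square$}
\]

Applying Lemma~\ref{compact} to lifts also shows that a sequence in $\Xcal$ with bounded energy has a convergent subsequence with limit in $\Xcal$, and that the energy in any ball is lower semicontinuous.

\section{Topological charge}\label{charge}

From now on $\Mcal$ is $\U(N_c)$ with $N_c\ge2$ (the Skyrme case) or $\Cbb P^1$ (the Hopf case). These are the targets in (\ref{moduli}) with $\pi_3\ne0$. This section concerns only the limit energy $E$. For $\mathrm{SU}(2)$ and $\Cbb P^1$, integrality of the charge and existence of minimizers are due to \cite{Es,EM,LY1,LY2}; see also \cite{AK}. We give proofs because we need all $N_c$, and because we need compactness of the set of minimizers.

\head{Definition}
We identify two-forms with vector fields and put
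\[
\beta=\diff R=-R\wedge R\quad\text{(Skyrme)},\qquad i\beta=\tr(P\,\diff P\wedge\diff P)\quad\text{(Hopf)} .
\]
In the Hopf case $i\beta=\diff A$ is the curvature of a lift. In both cases $\beta$ is closed, and $|\beta|+|\beta|^2$ is bounded by a multiple of the energy density. So $\beta\in L^1\cap L^2$, and its Biot--Savart potential $\alpha$, with $\diff\alpha=\beta$ and $\diff^*\alpha=0$, lies in $H^1(\R^3)$. The baryon number and the Hopf charge are
\begin{equation}\label{Q}
Q(P)=\frac1{24\pi^2}\int\tr R\wedge R\wedge R=-\frac1{24\pi^2}\int\tr\alpha\wedge\beta
\qquad\text{and}\qquad
Q(P)=\frac1{4\pi^2}\int\alpha\wedge\beta .
\end{equation}
The second equality holds because $R-\alpha$ is a closed $L^2$ form. Thus in both cases $Q=\int\beta\cdot(K*\beta)$, with a kernel $K$ which is smooth away from the origin and obeys $|K(x)|\lesssim|x|^{-2}$. If $P_\nu\to P$ with bounded energy, then $\beta_\nu\to\beta$ weakly in $L^2$. This follows from the weak convergence of $R_\nu$, or from Lemma~\ref{compact} applied to lifts.

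\head{Integrality}
We use Uhlenbeck's theorem \cite{Uh2} that $\frac1{8\pi^2}\int\tr\mathbb F\wedge\mathbb F$ is an integer for any unitary $H^1_\loc$ connection on $\R^4$ with curvature $\mathbb F\in L^2$. As in \cite{AM}, the charge is identified with an instanton number.

\begin{lemma}\label{integer}
$Q(P)\in\Z$ for every $P\in\Xcal$.
\end{lemma}

\begin{proof}
Let $\Gamma_t$ be a continuous, piecewise linear path of unitary $L^2$ connections on $\R^3$ with flat end points. Suppose that its curvatures $G_t$ satisfy $|\dot\Gamma_t|+|G_t|\le f\in L^2(\R^3)$. Extended constantly in $t$, it is a connection on $\R^4$ with $\mathbb F=\diff t\wedge\dot\Gamma_t+G_t\in L^2$. Lemma~\ref{frame}, with the identity as projector, brings it into $H^1_\loc$. Hence
\begin{equation}\label{c2}
\frac1{4\pi^2}\int\diff t\int_{\R^3}\tr\dot\Gamma_t\wedge G_t\ \in\ \Z .
\end{equation}
In the Skyrme case take $\Gamma_t=tR$ for $0\le t\le1$. Then $G_t=(t^2-t)R\wedge R$, and (\ref{c2}) equals $-Q$.

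In the Hopf case $\diff P\wedge\diff P=i\beta\,(2P-\unity)$. For $0\le t\le1$ take $\Gamma_t=t[P,\diff P]$, with $G_t=(2t-t^2)\,\diff P\wedge\diff P$. This part contributes nothing, because $\diff P$ has rank at most two. For $1\le t\le2$ take $\Gamma_t=[P,\diff P]-(t-1)\,i\alpha\,(2P-\unity)$, with $G_t=(2-t)\,i\beta\,(2P-\unity)$. Then (\ref{c2}) equals $Q$.
\end{proof}

\head{Splitting}
The next lemma is a form of the concentration-compactness principle \cite{Li}.

\begin{lemma}\label{split}
Let $P_\nu\in\Xcal$ have bounded energy. Along a subsequence there are finitely or countably many limits $P^i=\lim P_\nu(\cdot+y^i_\nu)\in\Xcal$, with $y^1_\nu=0$, such that
\[
\sum_iE(P^i)\le\liminf E(P_\nu),\qquad Q(P_\nu)\to\sum_iQ(P^i).
\]
\end{lemma}

\begin{proof}
Let $\mu_\nu(y)$ be the energy of $P_\nu$ in the unit ball around $y$. Given $y^1_\nu,\dots,y^J_\nu$, let $s_J$ be the supremum of $\limsup\mu_\nu(y_\nu)$ over all sequences with $|y_\nu-y^i_\nu|\to\infty$ for $i\le J$. If $s_J=0$, stop. Otherwise choose such a sequence $y^{J+1}_\nu$, and a subsequence along which $\mu_\nu(y^{J+1}_\nu)\ge s_J/2$ and the translates converge. Finally pass to a diagonal subsequence. Balls of fixed radius around different $y^i_\nu$ are eventually disjoint. This gives $s_J\to0$ and, by lower semicontinuity, the energy inequality.

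Cut off $K$ to a smooth compactly supported kernel $K_r$ which agrees with $K$ for $r\le|x|\le1/r$. By Young's inequality, replacing $K$ with $K_r$ changes $Q$ by $\lesssim r\|\beta\|_{L^2}^2+r^2\|\beta\|_{L^1}^2$. This error is $O(r)$ uniformly in $\nu$, and also after summation over the $P^i$. So it suffices to treat a fixed $K_r$.

Put $v_\nu=K_r*\beta_\nu$. Then $v_\nu(\cdot+y^i_\nu)\to K_r*\beta^i$ locally uniformly. Hence the integral of $\beta_\nu\cdot v_\nu$ over the ball of radius $\ell$ around $y^i_\nu$ tends to $\int_{|x|<\ell}\beta^i\cdot(K_r*\beta^i)$. Outside the first $J$ of these balls, the definition of $s_J$ gives
\[
\lim_{\ell\to\infty}\,\limsup_{\nu\to\infty}\,\sup|v_\nu|\lesssim s_J ,
\]
with a constant depending on $r$. Since $\beta_\nu$ is bounded in $L^1$, the claim follows on letting $\nu$, $\ell$ and $J$ tend to infinity in this order.
\end{proof}

\head{Indivisible charges}
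Let $m_Q$ be the infimum of $E$ over the maps in $\Xcal$ of charge $Q$. It is finite, and $m_{-Q}=m_Q$ by reflection. We call $Q\ne0$ \emph{indivisible} if
\begin{equation}\label{binding}
m_Q<m_{Q_1}+\dots+m_{Q_l}\qquad\text{whenever}\quad Q=Q_1+\dots+Q_l,\quad l\ge2,\quad Q_i\ne0 .
\end{equation}

\begin{proposition}\label{indiv}
The charges $\pm1$ are indivisible in both cases. In the Hopf case there are infinitely many indivisible charges.
\end{proposition}

\begin{proof}
We use the inverse stereographic projection $\R^3\to S^3$, dilated by $\ell$. Its conformal factor $\omega$ obeys $\int\omega^2=4\pi^2\ell$ and $\int\omega^4=2\pi^2/\ell$.

In the Skyrme case $E=\int(\frac14|R|^2+\frac1{16}|\beta|^2)\ge\frac14\int|R||\beta|\ge6\pi^2|Q|$. The projection onto $S^3=\mathrm{SU}(2)\subset\U(N_c)$ has unit charge and energy $6\pi^2\ell+3\pi^2/\ell$. Hence $m_1\le6\sqrt2\,\pi^2<12\pi^2$, which gives (\ref{binding}).

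In the Hopf case we follow \cite{VK,LY2}. Let $E'$ and $E''$ be the two terms of (\ref{E}). From $F=H\wedge H^\dagger$ we get $\|\beta\|_{L^1}\le E'$, and $\|\beta\|_{L^2}^2=E''$. The sharp Sobolev inequality gives $\|\alpha\|_{L^6}\le c_S\|\beta\|_{L^2}$ with $c_S=3^{-1/2}(2/\pi)^{2/3}$. Therefore
\[
4\pi^2|Q|\le\|\alpha\|_{L^6}\|\beta\|_{L^{6/5}}\le c_S(E'E'')^{2/3}\le c_S(E/2)^{4/3},
\]
that is, $m_Q\ge c\,|Q|^{3/4}$ with $c=4\pi^2\,3^{3/8}$. The projection followed by the Hopf map has unit charge and energy $8\pi^2(\ell+1/\ell)$, so $m_1\le16\pi^2$. A decomposition of $1$ has either at least three terms or a term with $|Q_i|\ge2$. Its total energy is thus at least $(1+2^{3/4})\,c>16.19\,\pi^2$, which gives (\ref{binding}).

Finally, for any $Q\neq0$ consider the decompositions with $\sum m_{Q_i}\le m_Q$, including the trivial one. Their length is at most $m_Q/c$, and a longest one consists of indivisible charges. If these were bounded in absolute value by some $q$, we would get $m_Q\ge c|Q|/q$ for all $Q$. This contradicts the upper bound $m_Q\lesssim|Q|^{3/4}$ of \cite{LY1}.
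\end{proof}

\head{The set of minimizers}
Fix an indivisible $Q$, and apply Lemma~\ref{split} to a minimizing sequence of charge $Q$. By Lemma~\ref{integer} and (\ref{binding}), exactly one $P^i$ has nonzero charge. It has charge $Q$ and takes up all the energy, so it is a minimizer and the other $P^i$ are constant. Thus:
\begin{itemize}
\item[$(*)$] \emph{Every minimizing sequence has a subsequence which converges to a minimizer after translations. If a minimizing sequence converges to a non-constant map, that map is a minimizer.}
\end{itemize}
Let $\Kcal$ be the set of minimizers. To fix their position, put $o(P)=\iint_{|x|,|x'|<1}|P(x)-P(x')|$, which is continuous on $\Xcal$. By $(*)$, the number
\[
2o_0:=\inf_{P\in\Kcal}\,\sup_y\,o\bigl(P(\cdot+y)\bigr)
\]
is positive, since otherwise some minimizer would be constant. Again by $(*)$, the set $\Kcal_0=\{P\in\Kcal:\ o(P)\ge o_0\}$ is compact. Every minimizer has a translate in $\Kcal_0$.

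\section{Stable solitons of 4d YMH theory}

\noindent{\bf Statement.}
We measure the deviation of a field from the Skyrmions or Hopfions of charge $Q$ by
\begin{equation}
\varrho_0(P)=\dist(P,\Kcal_0),\qquad\varrho(P)=\inf_y\varrho_0\bigl(P(\cdot+y)\bigr),
\end{equation}
and we write $\varrho(Y)=\varrho(P(Y))$ and $\varrho_0(Y)=\varrho_0(P(Y))$. The function $\varrho_0$ is continuous. The function $\varrho$ is upper semicontinuous and translation invariant.

\begin{theorem}\label{solitons}
Let $Q$ be indivisible, for instance $Q=\pm1$. There is $\eps_0\in(0,m_Q)$ such that for each $\eps\in(0,\eps_0)$ there are $\Delta>0$ and $k_0$ with the following property. For all $k\ge k_0$ and $\lambda\ge\Lambda(k)$ the theory (\ref{action}) has a smooth static solution $Y_*$, and:
\begin{itemize}
\item[(a)] $\varrho(Y_*)<\eps$ and $m_Q-\eps\le E_{k,\lambda}(Y_*)\le m_Q$.
\item[(b)] $Y_*$ minimizes $E_{k,\lambda}$ among all configurations with $\varrho<\eps_0$.
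\item[(c)] Every configuration with $\eps\le\varrho<\eps_0$ has energy at least $m_Q+\Delta$.
\item[(d)] Let a smooth time-dependent solution have conserved total energy below $m_Q+\Delta$, and let $\varrho<\eps$ initially. Then $\varrho<\eps$ for as long as the solution exists.
\end{itemize}
\end{theorem}

The proof adapts the method of Kohn and Sternberg \cite{KS}, which transfers isolated minimizers from a $\Gamma$-limit. Here the minimizers are not isolated, space is not compact, and the approximating theories have no conserved topological charge.

\head{Barrier in the limit theory}
There is $\eps_0\in(0,m_Q)$ such that, for $P\in\Xcal$,
\begin{equation}\label{sector}
\varrho_0(P)\le\eps_0\quad\text{and}\quad E(P)\le m_Q+\eps_0\qquad\Longrightarrow\qquad Q(P)=Q .
\end{equation}
Otherwise there are $P_\nu$ of charge different from $Q$ with $\varrho_0(P_\nu)\to0$ and $\limsup E(P_\nu)\le m_Q$. A subsequence converges to some $P^1\in\Kcal_0$. In Lemma~\ref{split} this limit takes up all the energy, so $Q(P_\nu)\to Q$. This contradicts Lemma~\ref{integer}. In particular, (\ref{sector}) shows that $E\ge m_Q$ on $\{\varrho_0\le\eps_0\}$.

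Given $\eps$, consider the closed set $Z=\{\varrho_0\le\eps_0,\ \varrho\ge\eps\}$. There is $\Delta>0$ with
\begin{equation}\label{gap}
E\ge m_Q+2\Delta\qquad\text{on}\quad Z\cap\Xcal .
\end{equation}
Otherwise $Z$ contains a sequence with energies tending to $m_Q$. By (\ref{sector}) it is a minimizing sequence of charge $Q$. By $(*)$ we have $\varrho\to0$ along a subsequence, which is impossible in $Z$.

\head{Barrier in the gauge theory}
For all large $k$ and all $\lambda\ge\Lambda(k)$ we have
\begin{equation}\label{transfer}
E_{k,\lambda}(Y)\ge m_Q+\Delta\quad\text{if }P(Y)\in Z,\qquad
E_{k,\lambda}(Y)\ge m_Q-\eps\quad\text{if }\varrho_0(Y)\le\eps_0 .
\end{equation}
Indeed, both conditions are closed. By Theorem~\ref{limit}(b), a sequence of counterexamples with $k\to\infty$ would produce a map in $\Xcal$ which violates (\ref{gap}) or the bound $E\ge m_Q$. A configuration with $\eps\le\varrho<\eps_0$ has a translate whose $P$ lies in $Z$. This proves (c).

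\head{Existence}
Fix such $k$ and $\lambda$, and minimize $E_{k,\lambda}$ over the gauge-invariant set $\{\varrho_0(Y)\le\eps_0\}$. By Theorem~\ref{limit}(a) the infimum is at most $m_Q$. By Lemma~\ref{compact}, a minimizing sequence has a limit $Y_*$, which stays in the set because $P$ converges almost everywhere. Weak lower semicontinuity and Fatou's lemma show that $Y_*$ is a minimizer.

Now (\ref{transfer}) gives (a). Every configuration with $\varrho<\eps_0$ has a translate in the set, which gives (b). Since $\{\varrho<\eps_0\}$ is open, $Y_*$ is critical under all smooth variations of compact support, and so it solves the static field equations weakly.

\head{Regularity}
On a small ball choose a Coulomb gauge \cite{Uh1}. For $Y=(A,\Psi)$ the equations then form a semilinear system for the Laplacian, whose right-hand side is polynomial in $Y$ and $\pa Y$ and is bounded by a multiple of $1+|Y||\pa Y|+|Y|^3$. For $Y\in H^1$ this lies in $L^{3/2}$. So locally $Y\in W^{2,3/2}\subset W^{1,3}$, and the right-hand side lies in $L^p$ for all $p<3$. Then $Y\in W^{1,q}$ for all $q<\infty$, and iteration gives smoothness. The transition functions between these gauges are smooth as well, so $Y_*$ is smooth in a global gauge.

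\head{Time evolution}
The total energy is the sum of $E_{k,\lambda}$ on a time slice and of the non-negative terms containing $F_{0a}$ and $D_0\Psi$. It therefore bounds $\|D_0\Phi\|_{L^2}$ and $\int V_0$. We have
\[
\pa_tP=(D_0\Phi)^\dagger\Phi+\Phi^\dagger D_0\Phi,\qquad|\Phi|^2\lesssim1+V_0 .
\]
By the Cauchy--Schwarz inequality, $\dist\bigl(P_t(\cdot+y),P_s(\cdot+y)\bigr)\lesssim|t-s|$ uniformly in $y$. Hence $\varrho$ is continuous in time. By (c) it cannot reach the value $\eps$. This proves (d) and completes the proof of Theorem~\ref{solitons}.\hfill$\square$

\head{Consequences}
In physical units the mass of $Y_*$ tends to $m_QM/e$. For the Skyrmion, $6\pi^2\le m_1\le6\sqrt2\,\pi^2$ for every $N_c\ge2$. In the Hopf case, $m_Q\to\infty$ along the infinitely many indivisible charges. So for any $l$, a single theory with $k$ large and $\lambda\ge\Lambda(k)$ has at least $l$ stable Hopfions of different masses.

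These solutions are only local minima, as expected from \cite{Sp}. Indeed, take $A=0$ and a smooth vacuum-valued Higgs field which is constant near infinity and has charge $Q$. Shrinking it to size $\ell$ gives energy $O(\ell)$. The barrier (c) separates $Y_*$ from this collapse.

\section{Hopfions in scalar electrodynamics}\label{qed}

\noindent{\bf Action.}
For $N_c=1$ the chain of multiplets can be dispensed with. Keep only $\Psi=\Psi_k$, a symmetric tensor with $k$ flavour indices whose components all have charge $k$. Define
\begin{equation}
P(\Psi)_{pq}=\sum_{i_2,\dots,i_k}\overline{\Psi}_{p\,i_2\dots i_k}\Psi_{q\,i_2\dots i_k},\qquad
V(\Psi)=\bigl(1-\|\Psi\|^2\bigr)^2+\|\Psi\|^4-|P(\Psi)|^2 ,
\end{equation}
and consider the theory with static energy
\begin{equation}\label{single}
E_{k,\lambda}=\int_{\R^3}\diff^3x\,\Bigl\{\tfrac12|F_{ab}|^2+\tfrac1k\|D_a\Psi\|^2+\lambda V(\Psi)\Bigr\}.
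\end{equation}
The common charge and the factor $1/k$ can be absorbed into the couplings. So this is the abelian model of \cite{LP}, with more flavours, a free Higgs coupling, and one further $\U(N_f)$-invariant quartic term. For $N_f=2$ it describes a charged ferromagnetic condensate of spin $k/2$, with $k+1$ components.

\head{Limit and solitons}
Theorems~\ref{limit} and~\ref{solitons} hold for (\ref{single}), with $P(Y)=P(\Psi)$. To see this, note that $P(\Psi)\ge0$ and $\tr P(\Psi)=\|\Psi\|^2$. Hence $V\ge(1-\|\Psi\|^2)^2$, and $V=0$ exactly when $\|\Psi\|=1$ and $P(\Psi)$ has rank one. For a symmetric tensor this means $\Psi=\Phi^{(k)}$ with $|\Phi|=1$, and then $P(\Psi)=\Phi^\dagger\Phi$.

The vacuum manifold is thus $S^{2N_f-1}/\Z_k$. An $H^1$ map from a ball into a compact manifold lifts to an $H^1$ map into the universal cover, uniquely up to deck transformations \cite{BC}. So every vacuum-valued $\Psi\in H^1_\loc(\R^3)$ equals $\Phi^{(k)}$ for some unit vector $\Phi\in H^1_\loc$. By (\ref{key}),
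\[
\tfrac1k\|D_a\Psi\|^2=|D_a\Phi|^2+(k-1)|C_a|^2 ,
\]
so the energy of such a field is again exactly (\ref{hard}). Apart from this identity, the proofs used only that $V$ is a non-negative quartic polynomial with $\{V\le1\}$ bounded, and that $P$ is a gauge-invariant quadratic expression in a field whose squared norm is $\lesssim1+V$. All of this holds here. Thus, with $k+1$ equally charged scalars and $k$ and $\lambda$ large, scalar electrodynamics contains the Faddeev model together with its stable Hopfions.

\end{document}
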